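# A Toeplitz index theorem for noncommutative symbols of vanishing mean oscillation, and flat bands at the optimal pseudogap exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber identified the Breuer index of a Toeplitz operator on $M\rtimes\mathbb R^n$ with a Chern number when the symbol has Sobolev regularity. We prove a local index formula that needs neither derivatives of the symbol nor summability of its Hankel operators. It covers all symbols whose Hankel operators are compact, and more generally all Fredholm symbols of vanishing mean oscillation. At their open endpoint $n=p=1$ we show that the Sobolev formula holds whenever the operator is Fredholm, but that the Fredholm property can fail. We also lower the pseudogap exponent in their flat-band theorem from $\gamma>3/2$ to the optimal $\gamma>1$.

## 1. Introduction

### 1.1 Setting

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\alpha$ be a weakly continuous trace-preserving action of $\mathbb R^n$. Actions of $\mathbb T^{n_0}\times\mathbb R^{n_1}$ are a special case (§6). The crossed product is generated by $M$ and unitaries $e^{ix\cdot D}$ implementing $\alpha_x$. Its dual trace is normalised by $\|af(D)\|_2=\|a\|_2\|f\|_{L^2}$.

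Put $\delta_ja=[D_j,a]$. The statement $\delta_ja\in L^p$ means that the difference quotients of $\alpha_x(a)$ in direction $j$ converge in $L^p(M)$, or σ-weakly if $p=\infty$. The Sobolev space $W^L_p$ has norm $\|a\|_{L,p}=\sum_{|\beta|\le L}\|\delta^\beta a\|_p$.

Let $m=\lfloor n/2\rfloor$ and let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitaries on $\mathbb C^{2^m}$. Put $\gamma_0=(-i)^m\gamma_1\cdots\gamma_n$, with $\gamma_0=1$ for odd $n$. Define
$$N=M_{2^m}(\mathbb C)\otimes(M\rtimes\mathbb R^n),\qquad F=\gamma\cdot D/|D|,\qquad P=(1+F)/2,$$
and let $\hat\tau$ be the trace of $N$. A *symbol* $S$ and its Toeplitz operator $T$ are defined as follows.

* For even $n$, take a projection $e\in M$ and put $S=2e-1$, $J=1$. Then $T$ is $eFe$, acting from the range of $e(1+\gamma_0)/2$ to that of $e(1-\gamma_0)/2$.
* For odd $n$, take a unitary $u\in M$ and put $T=PuP$. Replace $M$ by $M_2(M)$ and put $S=\begin{pmatrix}0&u^*\\u&0\end{pmatrix}$, $J=\mathrm{diag}(1,-1)$.

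The operator $T$ is (Breuer–)Fredholm if the spectral projections of $T^*T$ and $TT^*$ for some interval $[0,\varepsilon)$ have finite trace. Then $\operatorname{Ind}T=\hat\tau(\ker T)-\hat\tau(\ker T^*)$.

We always assume that $S-S_0\in L^{n+1}(M)$ for some $\alpha$-invariant symbol $S_0$. This is automatic if $\tau$ is finite. With $\omega_n$ the volume of the unit ball, set
$$\mathrm{Ch}(h)=(-1)^{n(n+1)/2}\,\frac{(2i)^m\omega_n}{2^{n+1}}\sum_{\pi\in \mathfrak S_n}\operatorname{sgn}(\pi)\,\tau\big(J(h-S_0)\,\delta_{\pi(1)}h\cdots\delta_{\pi(n)}h\big).$$
For differentiable $S$, $\mathrm{Ch}(S)$ is the usual Chern number up to a sign convention. For $n=1$ and finite $\tau$ it is $-\tau(u^*\delta u)$.

### 1.2 Previous results

For $n=1$ and norm-differentiable symbols, the formula $\operatorname{Ind}T=\mathrm{Ch}(S)$ is due to Lesch [L] and Phillips–Raeburn [PR]. The strongest general result I know is the main theorem of Schulz-Baldes and Stoiber.

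**Sobolev index theorem** [SS, Theorem 3.4.9, Corollary 3.5.3]. *Let $S-S_0\in W^1_p$, where $n<p\le n+1$ or $p=n\ge2$. Then $[F,S]\in L^{n+1}(N)$ and $\operatorname{Ind}T=\mathrm{Ch}(S)$.*

The case $p=n$ rests on the implication $a\in W^1_n\Rightarrow[F,a]\in L^{n,\infty}(N)$, which [SS, §3.5] leaves open for $n=1$. Recent work on semifinite commutators, such as [MXZ], obtains their spectral asymptotics, again at Sobolev regularity.

For functions on compact manifolds one can go down to VMO. See Brezis–Nirenberg [BN], and [G, MMT] for Toeplitz operators in higher dimensions. There the averaged symbol becomes invertible, and one argues by homotopy. That argument is not available here. For example, directional averages of the Fermi unitary of graphene are non-invertible at all small scales.

### 1.3 New results

Let $\rho(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$, $E_t(a)=\int\rho(x)\alpha_{tx}(a)\,dx$ and $S_t=E_t(S)$. Then
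$$1-S_t^2=\int\rho(x)\,(\alpha_{tx}(S)-S_t)^2\,dx \tag{1}$$
is the mean square oscillation of $S$ at scale $t$. We say that $S$ is **VMO** if
$$\tau\big(\mathbf 1(1-S_t^2>\varepsilon)\big)=o(t^n)\quad\text{as }t\to0,\text{ for every }\varepsilon>0. \tag{2}$$
For matrix functions on $\mathbb T^n$ this is the classical condition $\|1-S_t^2\|\to0$, because $1-S_t^2$ is $C/t$-Lipschitz.

Fix a real odd $g\in C_c^\infty(\mathbb R)$ with $|g|\le1$ and $g=1$ on $[1/2,1]$.

**Theorem A.** *If $S$ is VMO and $T$ is Fredholm, then*
$$\operatorname{Ind}T=\lim_{t\to0}\mathrm{Ch}\big(g(S_t)\big). \tag{3}$$
*If (2) holds only along one sequence $t\to0$, then (3) holds along that sequence.*

**Theorem B.**

(a) *If $[F,S]$ is $\hat\tau$-compact, then $T$ is Fredholm and $S$ is VMO. Hence (3) holds.*

(b) *Let $n\ge1$ and $n\le p\le n+1$. If all $\delta_jS\in L^p$, then $S$ is VMO and $\mathrm{Ch}(g(S_t))\to\mathrm{Ch}(S)$. In particular, for $n=p=1$ one has $\operatorname{Ind}T=\mathrm{Ch}(S)$ whenever $T$ is Fredholm.*

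(c) *For $n=1$ there are a system with finite trace and a unitary $u\in W^1_1$ for which $T$ is not Fredholm. In particular $[F,u]\notin L^{1,\infty}(N)$.*

Parts (a) and (b) contain the index formula of [SS]. Part (a) also covers all norm-continuous symbols. By the Peller criterion [SS, §3.2], it covers $S-S_0\in B^{n/p}_{p,p}$ for every $n<p<\infty$ as well. Theorem A goes beyond compact commutators (§6).

The principal application in [SS] concerns chiral semimetals. Let $n=1$ and let
$$H=\begin{pmatrix}0&a^*\\a&0\end{pmatrix}\in M,\qquad \nu(I)=\tau(\mathbf 1_I(H)).$$
The half-space Hamiltonian is $\hat H=PHP+k$, where $k=k^*\in PNP$ and $JkJ=-k$. Let $\Pi\le P$ be its kernel projection. In lattice models $D$ is the position normal to the boundary, $\nu$ is the density of states, and $\hat\tau(J\Pi)$ is the signed density of zero modes per unit boundary area.

In [SS, §5.6] this density is identified with the winding number if $\nu([-\varepsilon,\varepsilon])\le C\varepsilon^\gamma$ with $\gamma>3/2$, $H$ has finite range, and $k$ is supported in a strip. (Spectral and mobility gaps are also treated there.)

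**Theorem C.** *Let $H\in W^4_\infty$ and $k\in L^1(N)\langle D\rangle^{-1}$, and assume*
$$\int|E|^{-1}\,d\nu(E)<\infty. \tag{4}$$
*Then the phase $u$ of $a$ lies in $W^1_1$, $\hat\tau(\Pi)<\infty$, and*
$$\hat\tau(J\Pi)=-\tau(u^*\delta u).$$
*Thus every $\gamma>1$ suffices. For $\gamma=1$, $\hat\tau(J\Pi)$ can depend on $k$, so no bulk formula exists.*

Here $\langle x\rangle=(1+|x|^2)^{1/2}$. The hypotheses on $H$ and $k$ include those of [SS], since strips have finite trace. Semi-Dirac points, where $\gamma=3/2$, are among the new cases.

## 2. Preliminaries

In a semifinite algebra put
$$\|X\|_+=\inf_{X=X'+X''}\big(\|X'\|_1+\|X''\|\big)=\int_0^1\mu_s(X)\,ds,$$
where $\mu_s$ denotes the singular values [FK]. We use the following standard facts.

* The norm $\|\cdot\|_+$ is monotone on positive operators, and $\|X\|_+^2\le\|X^*X\|_+$.
* A bounded family tends to $0$ in $\|\cdot\|_+$ if and only if the trace of $\mathbf 1(|X|>\varepsilon)$ tends to $0$ for every $\varepsilon>0$.
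* If the support of $X$ has trace at most $K$, with $K\ge1$, then $\|X\|_1\le K\|X\|_+$.
* If $A_t\to0$ strongly and boundedly and $X\in L^p$ with $p<\infty$, then $\|A_tX\|_p\to0$.

On $M$, let $\|\cdot\|_{+,t}$ denote this norm for the trace $t^{-n}\tau$. Then (2) says that $\|1-S_t^2\|_{+,t}\to0$.

The *rescaled system* $(M,t^{-n}\tau,x\mapsto\alpha_{tx})$ has generators $tD$ and derivations $t\delta_j$. It has the same $N$, $\hat\tau$, $F$ and $\mathrm{Ch}$ as the original system. The constants in Lemma 1 and Proposition 3 do not depend on the system.

Write $\phi(\lambda)=\int\check\phi(x)e^{ix\cdot\lambda}dx$ and $\phi(\delta)a=\int\check\phi(x)\alpha_x(a)\,dx$. Then
$$[\phi(D),a]=\int\check\phi(x)(\alpha_x(a)-a)e^{ix\cdot D}dx. \tag{5}$$
Let $f_1,f_2$ be bounded with compact support, and let $\phi\in C_c^\infty$ equal $1$ near $\operatorname{supp}f_1-\operatorname{supp}f_2$. Then
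$$f_1(D)\,a\,f_2(D)=f_1(D)\,(\phi(\delta)a)\,f_2(D),\qquad \|f_1(D)af_2(D)\|_1\le C\|f_1\|_2\|f_2\|_2\|a\|_1. \tag{6}$$
The identity is the usual property of Arveson spectra. The inequality follows by writing $a$ as a product of two elements of $L^2$.

We quote one substantial result, a form of Connes' area formula [SS, Propositions 3.4.1 and 3.4.7]. *For $a_0,\dots,a_n\in M\cap W^1_{n+1}$ one has $[F,a_j]\in L^{n+1}(N)$ and*
$$\hat\tau\big(\gamma_0F[F,a_0]\cdots[F,a_n]\big)=2(2i)^m\omega_n\sum_\pi\operatorname{sgn}(\pi)\,\tau(a_0\,\delta_{\pi(1)}a_1\cdots\delta_{\pi(n)}a_n). \tag{7}$$
In the notation of [SS], $\nabla=-i\delta$. The sign in their Proposition 3.4.7 is printed as $(-1)^{n-1}$. Its proof and their Theorem 3.4.9 give $(-1)^n$, which is the sign used here.

For $X\in N$ put $X_\pm=(X\pm FXF)/2$. For $x\in\mathbb Z^n$ put $Q_x=\mathbf 1_{x+[0,1)^n}(D)$.

**Lemma 1.** *For $p\in\{1,\infty\}$ and $a\in M\cap W^L_p$,*
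$$\|Q_xaQ_y\|_p\le C\langle x-y\rangle^{-L}\|a\|_{L,p},\qquad \|Q_xa_-Q_y\|_p\le C\langle x\rangle^{-1}\langle x-y\rangle^{1-L}\|a\|_{L,p}.$$

*Proof.* Fix $\phi\in C_c^\infty$ equal to $1$ near $[-1,1]^n$. By (6), in $Q_xaQ_y$ we may replace $a$ by $\int e^{-is\cdot(x-y)}\check\phi(s)\alpha_s(a)\,ds$. Integrating by parts $L$ times gives the first bound.

Let $c$ be the centre of the cube $x+[0,1)^n$. The matrix $F_c=\gamma\cdot c/|c|$ commutes with $a$, so $Q_x[F,a]Q_y=[F-F_c,Q_xaQ_y]$. Moreover $\|(F-F_c)Q_z\|\le C\langle x-z\rangle/\langle x\rangle$ for all $z$. This gives the second bound. ∎

## 3. An index formula for approximate involutions

Put $\Sigma=\gamma_0JF^n$. If $h\in M$ satisfies $JhJ=(-1)^nh$, then
$$\Sigma h_-=h_-\Sigma,\qquad \Sigma h_+=(-1)^nh_+\Sigma. \tag{8}$$
Let $\mathcal F$ be the set of real smooth functions $f$ that vanish near $0$ and satisfy $f(1)=1$ and $f(-x)=(-1)^{n+1}f(x)$. The next lemma is the argument of Avron–Seiler–Simon [ASS] in our notation.

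**Lemma 2.** *If $T$ is Fredholm, there is $c\in(0,1)$ with $\hat\tau(\mathbf 1(|S_-|>c))<\infty$. For every $f\in\mathcal F$ supported in $\{|x|>c\}$,*
$$\hat\tau(\Sigma f(S_-))=2\operatorname{Ind}T.$$

*Proof.* The operators $A=S_+$ and $B=S_-$ satisfy $A^2+B^2=1$ and $AB=-BA$. Put $\Gamma=\gamma_0J$. Put $G=F$ for odd $n$ and $G=S$ for even $n$. Then $\Gamma$, $G$ and $A^2$ commute. On $\{G=1\}$ we have $A^2=T^*T\oplus TT^*$ in the grading $\Gamma$.

The operator $FB=[F,S]/2$ commutes with $A^2$, anticommutes with $G$ and $\Gamma$, and satisfies $|FB|^2=1-A^2$. For $I\subset[0,1)$, its polar part therefore makes the projections
$$\{G=1,\ \Gamma=\pm1,\ A^2\in I\}\quad\text{and}\quad\{G=-1,\ \Gamma=\mp1,\ A^2\in I\}$$
equivalent. This gives $c$, and shows that $\Gamma G$ has trace $2\operatorname{Ind}T$ on $\ker A$.

On $\ker A$ we have $\Sigma f(B)=\Gamma G$. On its complement, $\operatorname{sgn}A$ is a unitary anticommuting with $\Sigma f(B)$, so the trace there is zero. ∎

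The key point is that this cancellation survives when $h^2-1$ is small in trace norm. The operator $h$ need not be invertible. Fix $L=2n+2$.

**Proposition 3.** *Let $h=h^*\in M$ satisfy $\|h\|\le1$, $JhJ=(-1)^nh$, $h-S_0\in W^1_{n+1}$ and $\|h\|_{L,\infty}\le K$. Then for $f\in\mathcal F$,*
$$\big|\hat\tau(\Sigma f(h_-))-2\,\mathrm{Ch}(h)\big|\le C(n,f,K)\,\|1-h^2\|_{L,1}.$$

*Proof.* Put $A=h_+$, $B=h_-$, $d=1-h^2$ and $\eta=\|d\|_{L,1}$. Then
$$A^2+B^2=1-d_+,\qquad AB+BA=-d_-.$$

We first claim that
$$\|B^{n+1}d\|_1+\sum_{j=0}^n\|B^jd_-B^{n-j}\|_1\le C\eta. \tag{9}$$
Insert $\sum_xQ_x=1$ on both sides of every factor. Apply Lemma 1 with $p=1$ to $d$ and with $p=\infty$ to $h$. Each product is then bounded in trace norm by
$$C\eta\sum_{x_0,x_1,\dots}\ \prod_{i=0}^n\langle x_i\rangle^{-1}\prod_l\langle x_l-x_{l+1}\rangle^{1-L}.$$
Since $\langle x_0\rangle\le C\langle x_i\rangle\prod_l\langle x_l-x_{l+1}\rangle$, the summand is at most $C\langle x_0\rangle^{-n-1}\prod_l\langle x_l-x_{l+1}\rangle^{-n-1}$. This is summable, which proves (9).

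Next, $B=F[F,h]/2\in L^{n+1}$, and $F$ anticommutes with $[F,h]$. Hence
$$\Sigma B^{n+1}=(-1)^{n(n+1)/2}2^{-n-1}\gamma_0F\,[F,J(h-S_0)]\,[F,h-S_0]^n,$$
and (7) gives $\hat\tau(\Sigma B^{n+1})=2\,\mathrm{Ch}(h)$.

On $[-1,1]$ write $x^{n+1}-f(x)=(1-x^2)q(x)$, where $q(x)=x^{n+1}r(x)$ and $r\in C_c^\infty(\mathbb R)$ is even. Then $q(B)\in L^1$ and
$$2\,\mathrm{Ch}(h)-\hat\tau(\Sigma f(B))=\hat\tau(\Sigma q(B)d_+)+\hat\tau(\Sigma q(B)A^2).$$
The first term is $O(\eta)$ by (9), since $FB=-BF$.

For the second term put $Y=Aq(B)-q(-B)A$. Cyclicity, (8) and the parity of $q$ give
$$\hat\tau(\Sigma q(B)A^2)=(-1)^n\hat\tau(\Sigma Aq(B)A)=-\hat\tau(\Sigma q(B)A^2)+(-1)^n\hat\tau(\Sigma YA).$$
So it suffices to show that $\|Y\|_1\le C\eta$. Telescoping and Duhamel's formula give
$$Y=-\sum_{j=0}^n(-B)^jd_-B^{n-j}r(B)-i\int\check r(s)\int_0^se^{-i(s-\sigma)B}(-B)^{n+1}d_-\,e^{i\sigma B}\,d\sigma\,ds .$$
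Both terms are $O(\eta)$ in trace norm by (9). ∎

## 4. Proof of Theorem A

Put $h_t=g(S_t)$. All limits are taken as $t\to0$, along the given sequence if there is one.

**Lemma 4.** *For every $f\in\mathcal F$, $\ \hat\tau(\Sigma f((h_t)_-))-2\,\mathrm{Ch}(h_t)\to0$.*

*Proof.* We apply Proposition 3 in the rescaled system. Moving derivatives onto $\rho$ gives $\|(t\delta)^\beta S_t\|\le C_\beta$ and $S_t-S_0\in W^1_{n+1}$. For self-adjoint $a$,
$$\delta_j\,g(a)=i\int\check g(s)\int_0^se^{i\sigma a}(\delta_ja)\,e^{i(s-\sigma)a}\,d\sigma\,ds, \tag{10}$$
and similarly $\|g(a)-g(b)\|_p\le C\|a-b\|_p$. Hence $h_t-S_0\in W^1_{n+1}$. Iterating (10) gives $\|(t\delta)^\beta h_t\|\le C_\beta$. The same bound holds with any $C_c^\infty$ function in place of $g$.

Choose $\theta\in C_c^\infty(-3/4,3/4)$ equal to $1$ on $[-1/2,1/2]$. Then $1-h_t^2=(1-h_t^2)\,\theta(S_t)^{L+1}$. After at most $L$ differentiations, every Leibniz term still contains an undifferentiated factor $\theta(S_t)$. Thus for $|\beta|\le L$,
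$$t^{-n}\|(t\delta)^\beta(1-h_t^2)\|_1\le Ct^{-n}\tau\big(\mathbf 1(|S_t|\le3/4)\big),$$
and this tends to $0$ by (2). ∎

**Lemma 5.** *For every real $\chi\in C_c(\mathbb R^n)$, $\ \|\chi(tD)(S-h_t)\|_+\to0$.*

*Proof.* Put $O=1-S_t^2$. We have
$$t\delta_jS_t=-i\int x_j\rho(x)(\alpha_{tx}(S)-S_t)\,dx.$$
The operator Cauchy–Schwarz inequality and (1) give $|t\delta_jS_t|^2\le O$. Therefore
$$\|\alpha_{tx}(S_t)-S_t\|_{+,t}\le C|x|\,\|O\|_{+,t}^{1/2}.$$
Also $(S_t-h_t)^2\le CO$ by functional calculus. Put $b=(S-h_t)^2$ and write
$$\alpha_{tx}(S-h_t)=(\alpha_{tx}(S)-S_t)+(S_t-\alpha_{tx}(S_t))+\alpha_{tx}(S_t-h_t).$$
Squaring and averaging gives
$$0\le E_t(b)\le3O+3\int\rho(x)(S_t-\alpha_{tx}(S_t))^2dx+CE_t(O).$$
Hence $\|E_t(b)\|_{+,t}\to0$.

Choose $\phi\in C_c^\infty$ with $\phi(\lambda)=e^{|\lambda|^2/2}$ near $\operatorname{supp}\chi-\operatorname{supp}\chi$. By (6),
$$\chi(tD)\,b\,\chi(tD)=\chi(tD)\,\big(\phi(t\delta)E_t(b)\big)\,\chi(tD).$$
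The map $a\mapsto\chi(tD)(\phi(t\delta)a)\chi(tD)$ is bounded uniformly in $t$, both from $M$ to $N$ and from $L^1(M,t^{-n}\tau)$ to $L^1(N)$. Thus $\|\chi(tD)b\chi(tD)\|_+\to0$, which implies the claim. ∎

*Proof of Theorem A.* Put $B_t=(h_t)_-$ and $B=S_-$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For $R\ge1$ put $\chi_R=\chi(tD/R)$. Lemma 1 in the rescaled system and (5) give
$$\|(1-\chi_R)B_t\|+\|[\chi_R,B_t]\|\le C/R$$
uniformly in $t$. For fixed $R$, Lemma 5 gives $\|\chi_R(B_t-B)\|_+\to0$. Telescoping and commuting $\chi_R$ through the powers of $B_t$, we obtain for every polynomial $p$
$$\limsup_t\|\chi_R(p(B_t)-p(B))\|_+\le C_p/R.$$

Let $\phi$ be continuous and supported in $\{|x|>c\}$, with $c$ from Lemma 2. Then $\|(1-\chi_R)\phi(B_t)\|\le C_\phi/R$. Also $\|(1-\chi_R)\phi(B)\|_1\to0$, because $\phi(B)\in L^1$ and $\chi_R\to1$ strongly as $t\to0$. Therefore
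$$\limsup_t\|\phi(B_t)-\phi(B)\|_+\le2\sup_{[-1,1]}|\phi-p|+(C_p+C_\phi)/R.$$
Let $R\to\infty$ and then $p\to\phi$. This shows that $\|\phi(B_t)-\phi(B)\|_+\to0$.

Now choose $f\in\mathcal F$ and $\phi$, both supported in $\{|x|>c\}$, with $\phi=1$ on $\operatorname{supp}f$. No nonzero vector lies simultaneously in the support of $f(B_t)$, in $\ker\phi(B)$, and in the spectral subspace $|\phi(B_t)-\phi(B)|\le1/2$. So the support of $f(B_t)$ has trace at most
$$\hat\tau\big(\mathbf 1(|B|>c)\big)+\hat\tau\big(\mathbf 1(|\phi(B_t)-\phi(B)|>1/2)\big),$$
which is bounded for small $t$. The convergence $f(B_t)\to f(B)$ in $\|\cdot\|_+$ therefore holds in trace norm. Lemmas 2 and 4 give (3). ∎

## 5. Proof of Theorem B(a) and (b)

### Compact commutators

The $\hat\tau$-compact operators form the norm closure of $N\cap L^2(N)$. If $[F,S]$ is compact, so is $1-S_+^2=S_-^2$. Hence $T$ is Fredholm. We prove (2) in two steps. The first uses Janson's device [J] of dividing by the singular kernel.

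**Step 1.** *If $\check\psi\in C_c^\infty(\mathbb R^n\setminus0)$, then $\|[\psi(tD),S]\|_+\to0$.*

Let $F_j(\lambda)=\lambda_j/|\lambda|$. The operator
$$K_j=[F_j(D),S]=\tfrac12\big(\gamma_j[F,S]+[F,S]\gamma_j\big)$$
is compact. Away from $0$, $\check F_j$ is a nonzero constant times $x_j|x|^{-n-1}$. Hence $\psi=\sum_jm_j*F_j$, where $\check m_j$ is a constant times $x_j|x|^{n-1}\check\psi$.

Let $\hat\alpha_\lambda$ be the dual action. It preserves $\hat\tau$, fixes $M$, and sends $f(D)$ to $f(D-\lambda)$. Then
$$[\psi(tD),S]=\sum_j\int m_j(\lambda)\,\hat\alpha_{\lambda/t}(K_j)\,d\lambda .$$
The maps $\int m_j(\lambda)\hat\alpha_{\lambda/t}\,d\lambda$ are uniformly bounded on $N$. On $L^2(N)$ they tend strongly to $0$ by the spectral theorem, because $\check m_j(x/t)\to0$ for every $x$, including $x=0$. Approximating $K_j$ in norm by elements of $L^2(N)$ proves Step 1.

**Step 2.** Represent $M\rtimes\mathbb R^n$ inside $B(L^2(\mathbb R^n))\bar\otimes M$ by
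$$(a\xi)(y)=\alpha_y(a)\xi(y),\qquad D=-i\nabla_y.$$
Let $\xi_t(y)=t^{-n/2}\rho(y/t)^{1/2}$ and let $V$ be the isometry $v\mapsto\xi_t\otimes v$. Then $V^*SV=S_t$.

For $X=\int b(x)e^{ix\cdot D}dx$, Young's inequality gives
$$\tau(V^*X^*XV)=\int\Big\|\int b(x)\xi_t(x+y)\,dx\Big\|_2^2dy\le\|\xi_t\|_1^2\int\|b(x)\|_2^2\,dx=Ct^n\|X\|_2^2.$$
Every bounded $X\in L^2$ is a limit of such operators both strongly and in $L^2$ [SS, §1.5]. By lower semicontinuity of $\tau$, the bound holds for all of them. Since $Y\mapsto V^*YV$ is also a contraction in operator norm,
$$\|V^*YV\|_{+,t}\le C\|Y\|_+ . \tag{11}$$

The operators $\phi(y)\psi(D)$, with $\phi\in C_c$ and $\psi$ as in Step 1, span a dense subspace of the Hilbert–Schmidt operators on $L^2(\mathbb R^n)$. Given $\varepsilon>0$, dilation therefore provides finitely many $\phi_i,\psi_i$, independent of $t$, with
$$\Big\|VV^*-\sum_i\phi_i(y/t)\psi_i(tD)\Big\|\le\varepsilon.$$
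Now $1-S_t^2=-V^*S[VV^*,S]V$, and $S$ commutes with $\phi_i(y/t)$. So $1-S_t^2$ is within $2\varepsilon$ in norm of $-\sum_iZ_i$, where
$$Z_i=V^*S\phi_i(y/t)X_iV\in M,\qquad X_i=[\psi_i(tD),S].$$
We have $Z_i^*Z_i\le CV^*X_i^*X_iV$. Step 1 and (11) give $\|Z_i\|_{+,t}\to0$. As $\varepsilon$ is arbitrary, (2) follows. ∎

### Sobolev symbols

Let all $\delta_jS\in L^p$. Then $\|\alpha_{tx}(S)-S-itx\cdot\delta S\|_p$ is $o(t)$ for each $x$ and is at most $Ct|x|$. Since $\rho$ is even, $\|S_t-S\|_p=o(t)$. Hence $\|1-S_t^2\|_p^p=o(t^p)$. As $p\ge n$, Chebyshev's inequality gives (2).

Next, $S_t\to S$ strongly and $\delta_jS_t\to\delta_jS$ in $L^p$. Differentiating $S^2=1$ shows that $\delta_jS$ anticommutes with $S$. Passing to the limit in (10) gives, in $L^p$,
$$\delta_jh_t\longrightarrow i\int\check g(s)\int_0^se^{i(2\sigma-s)S}d\sigma\,ds\;\delta_jS=\Big(i\int\check g(s)\sin s\,ds\Big)\delta_jS=\delta_jS .$$
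Finally, $h_t-S\to0$ strongly, and also in $L^q$ for $n+1\le q<\infty$. For $p>n$, Hölder's inequality with $q=p/(p-n)$ gives $\mathrm{Ch}(h_t)\to\mathrm{Ch}(S)$. For $p=n$ the product of the derivatives converges in $L^1$, so strong convergence of the first factor suffices. ∎

## 6. Periodic actions and proof of Theorem B(c)

Suppose that $\alpha$ factors through $G=\mathbb T^{n_0}\times\mathbb R^{n_1}$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Floquet decomposition gives a trace-preserving isomorphism
$$M\rtimes\mathbb R^n\cong L^\infty\big((0,1)^{n_0}\big)\,\bar\otimes\,(M\rtimes G),\qquad D\leftrightarrow D^G+y.$$
Thus $T$ is the direct integral of the shifted operators $T_y$ used in [SS], and these depend norm-continuously on $y$.

The operators $[F_y-F_{y'},S]=[F_y-F_{y'},S-S_0]$ are uniformly bounded in $L^{n+1}$. This follows from $\|af(D)\|_p\le\|a\|_p\|f\|_p$ for $p\ge2$ [SS, §1.5]. So if one $T_y$ is Fredholm, all are, with uniform bounds. Then $T$ is Fredholm with the same index. Theorem A therefore holds for $T_y$ as well.

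*Proof of Theorem B(c).* Let $M=\bigoplus_{j\ge1}L^\infty(\mathbb T)$, with the rotation action and $\tau=\sum_j2^{-j}\int d\theta/2\pi$. For $u=(u_j)$, the operator $T$ is the constant field $\bigoplus_jT_{u_j}$ of classical Toeplitz operators, with trace $\sum_j2^{-j}\operatorname{Tr}$.

Let $v(\theta)=e^{i\theta/2}$ for $0<\theta<2\pi$. The segment joining its one-sided limits $\pm1$ contains $0$, so $T_v$ is not Fredholm [BS, Chapter 2]. Consequently
$$n_\varepsilon(v):=\operatorname{Tr}\max(\varepsilon-T_v^*T_v,0)+\operatorname{Tr}\max(\varepsilon-T_vT_v^*,0)=\infty\quad\text{for all }\varepsilon>0.$$
Let $\varphi_l$ be mollifications of the periodic sawtooth $\theta/2$, and put $v_l=e^{i\varphi_l}$. Then $\int|v_l'|\le2\pi$, and $T_{v_l}\to T_v$ strongly together with the adjoints. By Fatou's lemma, $n_\varepsilon(v_l)\to\infty$.

Choose $u_j$ among the $v_l$ with $n_{1/j}(u_j)\ge2^j$. Then $\|\delta u\|_1\le1$, whereas $\sum_j2^{-j}n_\varepsilon(u_j)=\infty$ for every $\varepsilon>0$. So $T$ is not Fredholm. By part (a), $[F,u]$ is not compact, and hence is not in $L^{1,\infty}$. ∎

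One can repeat the construction with $v=e^{i\theta/4}$, counting the singular values of the commutator above a fixed small level. This gives $u\in W^1_1$ with non-compact $[F,u]$. Here $T$ is invertible, since $\operatorname{Re}(e^{-i\pi/4}u)\ge2^{-1/2}$. So Theorem A covers strictly more symbols than Theorem B(a).

## 7. Proof of Theorem C

By (4), $\tau$ is finite, $\ker H=0$ and $H^{-1}\in L^1(M)$. Put $R_\varepsilon=(H-i\varepsilon)^{-1}$. The main step is a Hardy inequality with a defect of small trace. We obtain it by IMS-type localisation.

**Lemma 6.** *For every $s>0$ there is $C_s$ with the following property. For every $\varepsilon>0$ there is a projection $q\in N$ with*
$$\hat\tau(1-q)\le s,\qquad \|\langle D\rangle^{-1}R_\varepsilon\,q\|\le C_s.$$

*Proof.* Fix real $\phi_0\in C_c^\infty(-2,2)$ and $\phi\in C_c^\infty(\{1/2<|\lambda|<2\})$ with $\phi_0(\lambda)^2+\sum_{j\ge1}\phi(2^{-j}\lambda)^2=1$. For $\ell\ge1$ put
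$$\ell_j=2^j\ell,\qquad \chi_0=\phi_0(D/\ell),\qquad \chi_j=\phi(D/\ell_j)\ \ (j\ge1),\qquad w=(\ell^2+D^2)^{1/2}.$$
On the support of $\chi_j$ we have $\ell_j/2\le w\le3\ell_j$.

Write $\alpha_x(H)-H=ix\,\delta H+r(x)$, where $\|r(x)\|\le Cx^2$ and $\|r'(x)\|\le C|x|$. By (5),
$$[\chi_j,H]=(\delta H)\chi_j'+r_j,\qquad r_j=\int\check\chi_j(x)r(x)e^{ixD}dx .$$
We have $\|r_j\|\le C\ell_j^{-2}$, and integration by parts gives $\|r_jD\|\le C\ell_j^{-1}$. Hence $\|r_jw\|\le C\ell_j^{-1}$. Since $\sum_j|\chi_j'|^2\le Cw^{-2}$, it follows that
$$\sum_j\big|[\chi_j,H]\big|^2\le C_0w^{-2},$$
with $C_0$ independent of $\ell$.

Put $\Lambda=(8C_0+8)^{1/2}$ and $p_j=\mathbf 1(|H|\le\Lambda/\ell_j)$. Then $H^2\ge\Lambda^2\ell_j^{-2}(1-p_j)$, so
$$2H^2+2C_0w^{-2}\ \ge\ \sum_j\chi_jH^2\chi_j\ \ge\ \tfrac14\Lambda^2w^{-2}-\Lambda^2\sum_j\ell_j^{-2}\chi_jp_j\chi_j .$$
This is the Hardy inequality
$$H^2\ge w^{-1}(1-K)w^{-1},\qquad K=\tfrac12\Lambda^2\sum_j\ell_j^{-2}\,(w\chi_j)\,p_j\,(w\chi_j). \tag{12}$$
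The operator $K$ is positive and bounded, and
$$\hat\tau(K)\le C\sum_j\ell_j\,\tau(p_j)\le C'\int_{|E|\le\Lambda/\ell}|E|^{-1}d\nu(E).$$
By (4) we can fix $\ell$ with $\hat\tau(K)\le s/2$. Then $p=\mathbf 1(K>1/2)$ has trace at most $s$.

Let $Y=w^{-1}R_\varepsilon$ and let $q$ be the kernel projection of $pY$. Then $\hat\tau(1-q)\le s$. By (12), $Y^*(1-K)Y\le1$. Hence $\|Yq\|\le\sqrt2$, and we may take $C_s=\sqrt2\,\ell$. ∎

Let $\hat R_\varepsilon$ be the inverse of $\hat H-i\varepsilon P$ in $PNP$, and put
$$V=PH-\hat H=PH(1-P)-k.$$
Lemma 1 with $L=4$ gives $\sum_{x\ge0>y}\langle y\rangle\|Q_xHQ_y\|_1<\infty$. So $V=V_1\langle D\rangle^{-1}$ with $V_1\in L^1(N)$. By the resolvent identity,
$$X_\varepsilon:=-i\varepsilon(\hat R_\varepsilon-PR_\varepsilon)=-i\varepsilon\hat R_\varepsilon V_1\langle D\rangle^{-1}R_\varepsilon .$$
We have $\|X_\varepsilon\|\le2$, and $X_\varepsilon\to\Pi$ strongly as $\varepsilon\to0$.

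**Step 1: $X_\varepsilon\to\Pi$ in trace norm.** For any projection $\Theta\in N$, splitting with the projection $q$ of Lemma 6 gives
$$\|\Theta X_\varepsilon\|_1\le2s+C_s\|\Theta\,\varepsilon\hat R_\varepsilon V_1\|_1 .$$
Taking $\Theta=1$ shows that $X_\varepsilon$ is bounded in $L^1$. Hence $\hat\tau(\Pi)<\infty$.

Take $\Theta=1-\Pi$. Then $\Theta\,\varepsilon\hat R_\varepsilon\to0$ strongly. Since $s$ is arbitrary, $\|(1-\Pi)X_\varepsilon\|_1\to0$. Finally, $\Pi X_\varepsilon-\Pi=i\varepsilon\Pi R_\varepsilon\to0$ in $L^1$, because $\Pi\in L^1$ and $\varepsilon R_\varepsilon^*\to0$ strongly.

**Step 2: an exact trace formula.** This step is a version of the invariance of the Witten index [GS]; see [I] for scalar Toeplitz operators. Put
$$G=\operatorname{Re}R_\varepsilon,\qquad \hat G=\operatorname{Re}\hat R_\varepsilon,\qquad \Delta=\hat G-PGP.$$
All three anticommute with $J$. We have $PX_\varepsilon P=Z-i\varepsilon\Delta$, where
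$$Z=Z^*=PHGP-\hat H\hat G=VGP-\hat H\Delta.$$
In particular $Z,\Delta\in L^1$. Anticommutation with $J$ gives $\hat\tau(J\Delta)=0$ and $\hat\tau(J(\hat H\Delta+\Delta\hat H))=0$. Hence
$$2\hat\tau(JX_\varepsilon)=\hat\tau(J(Z+Z^*))=\hat\tau\big(JG(V^*-V)\big)=-\hat\tau(JG[P,H]).$$
Since $[P,H]\in L^1$, formula (7) for $n=1$ reads $\hat\tau(b[P,H])=\tau(b\,\delta H)$ for $b\in M\cap W^1_2$. Also $G=H(H^2+\varepsilon^2)^{-1}\to H^{-1}$ in $L^1(M)$. With Step 1 we obtain
$$\hat\tau(J\Pi)=-\tfrac12\tau(JH^{-1}\delta H). \tag{13}$$

**Step 3: the winding number.** The operator $S=\operatorname{sgn}H$ is the bounded strong limit of $\frac1\pi\int_{\varepsilon<|y|<1/\varepsilon}R_y\,dy$. Moreover
$$\int\|R_y(\delta H)R_y\|_1\,dy\le\|\delta H\|\int\tau\big((H^2+y^2)^{-1}\big)dy=\pi\|\delta H\|\,\tau(|H|^{-1})<\infty .$$
So $S\in W^1_1$, with $\delta S=-\frac1\pi\int R_y(\delta H)R_y\,dy$. Using $R_yJ=-JR_{-y}$, we get
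$$2\tau(u^*\delta u)=\tau(JS\,\delta S)=\frac1\pi\int\tau\big(JS(H^2+y^2)^{-1}\delta H\big)\,dy=\tau(JH^{-1}\delta H).$$
Together with (13), this proves the formula. Rational boundaries, for which $\alpha$ is periodic, are included as constant fields in the decomposition of §6.

**Step 4: sharpness.** Take $M=M_2(L^\infty(\mathbb T))$ with the rotation action, and $a=1-e^{i\theta}$. Then $\nu([-\varepsilon,\varepsilon])\le C\varepsilon$.

For $k=0$ the lower left block of $\hat H$ is $1-U$, where $U$ is the unilateral shift. Both $1-U$ and its adjoint are injective, so $\hat\tau(J\Pi)=0$.

Let $p_0$ be the projection onto the first site, and take $k=-\begin{pmatrix}0&p_0\\p_0&0\end{pmatrix}$. The block becomes $(1-p_0)(1-U)$. It is still injective, but its adjoint has a one-dimensional kernel. So $\hat\tau(J\Pi)=-1$. ∎

## References

Numbering in [SS] refers to the arXiv version.

[ASS] J. Avron, R. Seiler, B. Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994).

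[BN] H. Brezis, L. Nirenberg, Degree theory and BMO, I and II, Selecta Math. 1 (1995) and 2 (1996).

[BS] A. Böttcher, B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.

[FK] T. Fack, H. Kosaki, Generalized s-numbers of τ-measurable operators, Pacific J. Math. 123 (1986).

[G] M. Goffeng, Analytic formulas for topological degree of non-smooth mappings: the odd-dimensional case, arXiv:1004.1018.

[GS] F. Gesztesy, B. Simon, Topological invariance of the Witten index, J. Funct. Anal. 79 (1988).

[I] M. Izumi, A generalized winding number formula for the Witten index of a Toeplitz operator, arXiv:2501.15436.

[J] S. Janson, Mean oscillation and commutators of singular integral operators, Ark. Mat. 16 (1978).

[L] M. Lesch, On the index of the infinitesimal generator of a flow, J. Operator Theory 26 (1991).

[MMT] I. Mitrea, M. Mitrea, M. Taylor, Cauchy integrals, Calderón projectors, and Toeplitz operators on uniformly rectifiable domains, Adv. Math. 268 (2015).

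[MXZ] E. McDonald, X. Xiong, X. Zhang, Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators, arXiv:2605.19239.

[PR] J. Phillips, I. Raeburn, An index theorem for Toeplitz operators with noncommutative symbol space, J. Funct. Anal. 120 (1994).

[SS] H. Schulz-Baldes, T. Stoiber, *Harmonic Analysis in Operator Algebras and its Applications to Index Theory and Topological Solid State Systems*, Springer, 2022; arXiv:2206.07781.
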